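\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnst}[thm]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ol}{\overline}
\title{Algebraic equivalence of cycles over finite fields via twisted classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that algebraic equivalence of cycles on a smooth projective variety over a finite field cannot be tested over the algebraic closure.
This answers a question of Scavia and Suzuki.
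In odd characteristic there are counterexamples on fourfolds, and hence whenever the dimension and the codimension of the cycles are both at least two.
The cycles are built from norms of squares of torsion divisor classes on which Frobenius acts unipotently.
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a smooth projective variety over a perfect field $k$.
A class in $\CH^{i}(X)$ is called algebraically trivial if it is a sum of classes $\Gamma_{\ast}D$, where $D$ is a divisor of degree zero on a smooth projective connected curve $C$ over $k$ and $\Gamma \in \CH^{i}(C \times X)$.
This includes all classes which are algebraically trivial in the sense of \cite[10.3]{Fu}; see \cite{ACV}.
Write $A^{i}(X)$ for the quotient of $\CH^{i}(X)$ by these classes.
With $\ol{X}$ the base change of $X$ to an algebraic closure $\ol{k}$, put
\[
\Delta^{i}(X) := \mathrm{Ker}\big(A^{i}(X) \longrightarrow A^{i}(\ol{X})\big).
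\]
This torsion group vanishes exactly when algebraic triviality in codimension $i$ can be tested over $\ol{k}$.

\

Over a general field $\Delta^{i}(X)$ can be nonzero, for instance for a real quadric threefold without points (\cite[Example 10]{KT}).
That example rests on the absence of zero-cycles of odd degree, which cannot occur over a finite field.
Over a finite field, the known results are positive.
The group $\Delta^{i}(X)$ vanishes for divisors and for zero-cycles.
Koll\'{a}r and Tian proved that it vanishes for one-cycles if $X$ is separably rationally connected in codimension one (\cite[Theorem 7]{KT}).
Scavia and Suzuki proved the following two statements for a prime $\ell$ invertible in $k$, assuming that coniveau one and strong coniveau one agree on $H^{3}(\ol{X},\Z_{\ell}(2))$ (\cite[Theorem 1.2]{SS2}):

\

(I) An $\ell$-primary torsion class in $\CH^{2}(X)$ which is algebraically trivial over $\ol{k}$ is algebraically trivial over $k$.

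(II) An $\ell$-primary torsion class in $\CH^{2}(\ol{X})$ which is algebraically trivial and Galois invariant comes from $\CH^{2}(X)$.

\

In Remark (iv) after that theorem, they ask whether (I) and (II) hold without the assumption.
They also record as open the general question of whether algebraic triviality over a finite field is equivalent to algebraic triviality over its algebraic closure.
Further results on descent can be found in \cite{CK}, \cite{SS3} and \cite{Kw}.
We answer all three questions in the negative.

\begin{thm}\label{intro_fourfold}(Theorem \ref{main_fourfold})
Let $k$ be a finite field of odd characteristic and $r \geq 1$.
There exist a smooth projective fourfold $X$ over $k$ and a subgroup $(\Z/2)^{r} \subset \CH^{2}(X)$ which injects into $A^{2}(X)$, but whose elements become rationally trivial over the quadratic extension of $k$.
\end{thm}

\begin{cor}(Corollary \ref{all_codim})
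Let $k$ be a finite field of odd characteristic.
If $2 \leq i \leq d-2$, then $\Delta^{i}(X) \neq 0$ for some smooth projective variety $X$ of dimension $d$ over $k$.
If $d$ is large and $3 \leq i \leq d-3$, then $X$ can be chosen rational over $k$.
\end{cor}

In odd characteristic, the question is thereby decided for every pair $(i,d)$ except that of one-cycles on varieties of dimension at least three, about which we prove nothing.
If the dimension is allowed to grow, we obtain examples in every characteristic, with torsion of any order prime to it.

\begin{thm}\label{intro_groups}(Theorem \ref{main_groups})
Let $k$ be a finite field of characteristic $p$, and $A$ a finite abelian group of order prime to $p$.
Then $A$ embeds into $\Delta^{2}(X)$ for some smooth projective variety $X$ over $k$.
\end{thm}

Statement (II) also fails on fourfolds.

\begin{thm}\label{intro_invariant}(Theorem \ref{main_invariant})
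Let $k$ be a finite field of odd characteristic.
There exist a smooth projective fourfold $X$ over $k$ and an algebraically trivial, Galois invariant, $2$-primary torsion class in $\CH^{2}(\ol{X})$ which does not come from $\CH^{2}(X)$.
\end{thm}

Invariant classes which do not descend were found earlier by Pirutka (\cite{Pi}).
Her varieties are geometrically rational, so they satisfy the assumption of \cite{SS2}, and (II) holds for them.

\

The cycles in Theorems \ref{intro_fourfold} and \ref{intro_groups} are explicit.
Suppose that $x$ and $y$ are $n$-torsion divisor classes, that $x$ is defined over $k$, and that Frobenius sends $y$ to $y+x$.
With $k_{n}$ the extension of degree $n$, the cycle
\[
z = \mathrm{Norm}_{k_{n}/k}(y^{2}) - \big(1^{2}+\cdots+(n-1)^{2}\big)\, x^{2}
\]
vanishes over $k_{n}$.
We show that on the classifying space of such pairs its Abel-Jacobi invariant has order exactly $n$ (Proposition \ref{AJ_of_z}).
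On the other hand, the invariant of an algebraically trivial cycle is represented by a class coming from a curve, and such classes obey topological constraints.

The main difficulty is to keep these constraints visible in dimension four, where they lie beyond the range of the Lefschetz theorem.
We do this with Godeaux-Serre varieties whose fundamental class in the homology of the classifying space is prescribed (Proposition \ref{GS}).
The class that we prescribe is that of a geometrically disconnected fourfold, on which $z$ itself is zero.

\

Remark: several of our tools are borrowed.
The use of Steenrod operations and of topological $K$-theory on Godeaux-Serre varieties (\cite{Se}) goes back to Atiyah and Hirzebruch (\cite{AH}).
Benoist and Ottem showed that Steenrod operations obstruct strong coniveau, and our towers of elliptic fibrations are modelled on their fourfold (\cite{BO}).
The criterion for non-algebraicity behind Theorem \ref{intro_invariant} is due to Scavia and Suzuki (\cite{SS1}).
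Representing a cycle by a complete intersection on a blow-up is a device used by Koll\'{a}r and Voisin (\cite{KV}).
Transfers like the one defining $z$ occur in the cohomology of groups of order $\ell^{3}$ (\cite{Le}).

\

The paper has three sections.
The first recalls the Abel-Jacobi map and the constraints given by Steenrod squares.
The second constructs the cycles and the varieties which carry them.
The three theorems are proved in the third.

\section{Preliminaries : Abel-Jacobi map and Steenrod squares}

This section collects the invariants which we use to detect cycles.

\subsection{Notation and convention}

From now on $k$ is a finite field of characteristic $p$, and $k_{m} \subset \ol{k}$ is its extension of degree $m$.
Let $\sigma$ be the Frobenius element of $G=\mathrm{Gal}(\ol{k}/k)$, and let $\ell \neq p$ be a prime.
Varieties are geometrically connected.
A bar over a $k$-scheme denotes base change to $\ol{k}$.

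Cohomology is \'{e}tale cohomology for schemes and continuous cohomology for profinite groups.
Over $\ol{k}$ we omit Tate twists when the Galois action plays no role.
For a power $n$ of $\ell$, we write
\[
\partial : H^{i}(-,\mu_{n}^{\otimes j}) \longrightarrow H^{i+1}(-,\Z_{\ell}(j))
\]
for the Bockstein map.
For $Y$ smooth and projective of pure dimension $d$ over $\ol{k}$, the trace map is denoted by $\int_{Y} : H^{2d}(Y,\Z/2) \to \Z/2$.
A $2$-adic class under this sign is understood to be reduced modulo $2$.

We need the following consequence of \cite[Theorem 1.2]{Po}.

\begin{thm}[Poonen]\label{bertini}
Let $U \subset \PP^{N}_{k}$ be a smooth locally closed subscheme of pure dimension $m$, and $T$ a finite set of closed points of $\PP^{N}_{k}$ outside $U$.
In every sufficiently large degree there is a hypersurface which avoids $T$ and whose intersection with $U$ is smooth of dimension $m-1$.
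\end{thm}

\subsection{Abel-Jacobi map}

For a $k$-scheme $X$ of finite type, and coefficients $M=\Z_{\ell}(j)$, $\mu_{n}^{\otimes j}$ or $\Q_{\ell}/\Z_{\ell}(j)$, the Hochschild-Serre spectral sequence gives
\begin{equation}\label{HS}
0 \to H^{i-1}(\ol{X},M)/(\sigma-1) \stackrel{\iota}{\longrightarrow} H^{i}(X,M) \to H^{i}(\ol{X},M)^{G} \to 0.
\end{equation}
On the left hand term, corestriction from $k_{m}$ to $k$ is the natural projection, and restriction from $k$ to $k_{m}$ is induced by
\[
\Sigma_{m} := 1+\sigma+\cdots+\sigma^{m-1}.
\]
Let $\chi \in H^{1}(k,\Z_{\ell})$ be given by $\chi(\sigma)=1$.
For $u \in H^{i-1}(X,M)$ we have $\iota(u|_{\ol{X}}) = \pm\chi \cup u$.
All of this also holds for a profinite group $T \rtimes G$ in place of $X$, with $T$ a finitely generated $\Z_{\ell}$-module in place of $\ol{X}$.

\begin{dfn}
Let $X$ be smooth and projective over $k$.

(i) If $z \in \CH^{i}(X)$ has class zero in $H^{2i}(\ol{X},\Z_{\ell}(i))$, let
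\[
\AJ(z) \in H^{2i-1}(\ol{X},\Z_{\ell}(i))/(\sigma-1)
\]
be the element which $\iota$ sends to the cycle class of $z$.

(ii) Let $\widetilde{N}(X) \subset H^{3}(\ol{X},\Z_{\ell}(2))$ be the sum of the groups $\Gamma_{\ast}H^{1}(C,\Z_{\ell}(1))$, where $C$ runs over the smooth projective connected curves over $\ol{k}$ and $\Gamma$ over $\CH^{2}(C \times \ol{X})$.
\end{dfn}

The group $\widetilde{N}(X)$ is the subgroup of strong coniveau one of \cite{BO} and \cite{SS2}.

\begin{lem}\label{alg_trivial}
If $z \in \CH^{2}(X)$ is algebraically trivial, then $\AJ(z)$ is represented by an element of $\widetilde{N}(X)$.
\end{lem}

\begin{proof}
We may assume that $z=\Gamma_{\ast}D$, with $D$ of degree zero on a connected curve $C$ over $k$.
The components of $\ol{C}$ are conjugate, so $D$ has degree zero on each of them, and $\AJ(D)$ is defined.
Correspondences act on the sequence \eqref{HS} compatibly with cycle classes.
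Hence $\AJ(z)=\Gamma_{\ast}\AJ(D)$.
\end{proof}

\subsection{Steenrod squares}

Here $p$ is odd and $\ell=2$.
For Steenrod squares in \'{e}tale cohomology we refer to \cite{Be} and \cite{SS1}.
The next two statements are known (see these papers and \cite{BO}, \cite{SS2}), and we include their short proofs.

\begin{lem}\label{steenrod}
Let $Y$ be smooth and projective over $K=k$ or $\ol{k}$, and let $\varpi \in H^{1}(K,\Z/2)$ be the class of $-1$.
If $y \in H^{4}(Y,\Z/2)$ is the class of a cycle, then $\Sq^{3}y = \varpi \cup \Sq^{2}y$.
\end{lem}

\begin{proof}
An integral subscheme $Z$ of codimension two has class $-c_{2}(\mathcal{O}_{Z})$ (\cite[15.3]{Fu}).
The identity is additive in $y$.
By the splitting principle we may therefore assume that $y=x_{1}x_{2}$ is a product of first Chern classes.
As $x_{i}$ lifts to $H^{2}(Y,\mu_{4})$, we have $\Sq^{1}x_{i}=\varpi x_{i}$, so the total square of $x_{i}$ is $x_{i}(1+\varpi+x_{i})$.
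Since $\varpi^{2}=0$, the Cartan formula gives $\Sq^{2}y=y(x_{1}+x_{2})$ and $\Sq^{3}y=\varpi y(x_{1}+x_{2})$.
\end{proof}

\begin{cor}\label{square_zero}
If $\alpha \in \widetilde{N}(X)$, then $\alpha^{2}=0$ in $H^{6}(\ol{X},\Z/2)$.
\end{cor}

\begin{proof}
Let $\Gamma \in \CH^{2}(C \times \ol{X})$.
Write the K\"{u}nneth component of type $(1,3)$ of its class modulo $2$ as $\sum \varepsilon_{i} \otimes \alpha_{i}$, where the $\varepsilon_{i}$ form a basis of $H^{1}(C,\Z/2)$.
All Steenrod squares of positive degree vanish on $H^{\ast}(C,\Z/2)$.
Thus the component of type $(1,6)$ of $\Sq^{3}[\Gamma]$ is $\sum \varepsilon_{i} \otimes \alpha_{i}^{2}$.
It vanishes by Lemma \ref{steenrod}, so $\alpha_{i}^{2}=0$ for all $i$.
The $\alpha_{i}$ span the image of $\Gamma_{\ast}$ modulo $2$, and squaring is additive modulo $2$.
\end{proof}

\section{Construction of cycles and varieties}

Let $W$ be a nonzero finite $G$-module of $\ell$-power order, and $V$ its Cartier dual.
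This is a finite \'{e}tale group scheme over $k$, and we regard $\ol{V}=\mathrm{Hom}(W,\ol{k}^{\times})$ as a finite group.
Put $\Pi=\ol{V} \rtimes G$.

If $Y \to X$ is a $V$-torsor, then $\ol{Y} \to X$ is a Galois covering with group $\Pi$.
We obtain maps $H^{\ast}(\Pi,M) \to H^{\ast}(X,M)$ and $H^{\ast}(\ol{V},M) \to H^{\ast}(\ol{X},M)$.
They are compatible with products, Bockstein maps, corestriction from $k_{m}$ and the sequence \eqref{HS}.
We use the same symbol for a class and for its image under these maps.

\subsection{A geometrically trivial cycle}

\begin{cnst}\label{cycle}
\upshape
Let $n>1$ be a power of $\ell$.
Let $W$ be the free $\Z/n$-module with basis $a,b$, on which $G$ acts by
\[
\sigma a = a, \qquad \sigma b = b+a.
\]
Let $X$ be a smooth projective variety with a $V$-torsor.
The characters $a$ and $b$ give $n$-torsion classes $x \in \mathrm{Pic}(X)$ and $y \in \mathrm{Pic}(X_{k_{n}})$ with $\sigma y=y+x$.
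Put $s_{n}=\sum_{i=0}^{n-1} i^{2}$ and
\[
z := \mathrm{Norm}_{k_{n}/k}(y^{2}) - s_{n}x^{2} \in \CH^{2}(X).
\]
Then $nz=0$.
Over $k_{n}$ the class $z$ becomes
\begin{equation}\label{dies}
\sum_{i=0}^{n-1}(y+ix)^{2} - s_{n}x^{2} = ny^{2}+n(n-1)xy = 0.
\end{equation}
\end{cnst}

We identify $W$ with $H^{1}(\ol{V},\mu_{n})$.
Since $\ol{V} \simeq (\Z/n)^{2}$, the group $H^{3}(\ol{V},\Z_{\ell}(2))$ is cyclic of order $n$, with generator $\partial(a \cup b)$.

\begin{prop}\label{AJ_of_z}
The group $G$ acts trivially on $H^{3}(\ol{V},\Z_{\ell}(2))$, and $\AJ(z)$ is represented by a unit multiple of $\partial(a \cup b)$.
\end{prop}

\begin{proof}
Let $\Pi_{n} \subset \Pi$ be the subgroup lying over $\mathrm{Gal}(\ol{k}/k_{n})$.
The cocycles $(v,g) \mapsto v(a)$ and $(v,g) \mapsto v(b)$ define classes $a \in H^{1}(\Pi,\mu_{n})$ and $b \in H^{1}(\Pi_{n},\mu_{n})$.
Up to sign, $\partial a$ and $\partial b$ map to the cycle classes of $x$ and $y$.
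So the cycle class of $z$ is the image of $\partial\eta \in H^{4}(\Pi,\Z_{\ell}(2))$, where
\[
\eta := \Cor(b \cup \partial b) - s_{n}\, a \cup \partial a \in H^{3}(\Pi,\mu_{n}^{\otimes 2}).
\]
The computation \eqref{dies} shows that $\partial\eta$ restricts to zero on $\ol{V}$.
Hence it lies in $H^{3}(\ol{V},\Z_{\ell}(2))/(\sigma-1)$, a quotient of $\Z/n$.
Both assertions will follow if $\partial\eta$ has order $n$.
As $H^{3}(\Pi,\Q_{\ell}(2))=0$, it is enough to show that $\eta$ has order $n$ in $H^{3}(\Pi,\Q_{\ell}/\Z_{\ell}(2))$.

We check this after pulling back to a larger group.
Let $\widetilde{W}$ be the free $\Z_{\ell}$-module with basis $\tilde{a},\tilde{b}$, with the continuous action $\sigma\tilde{a}=\tilde{a}$, $\sigma\tilde{b}=\tilde{b}+\tilde{a}$.
Put
\[
T=\mathrm{Hom}(\widetilde{W},\Z_{\ell}(1)), \qquad \widetilde{\Pi}=T \rtimes G.
\]
The group $\widetilde{\Pi}$ maps onto $\Pi$.
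Let $\widetilde{\Pi}_{n}$ be the inverse image of $\Pi_{n}$.
The group $T \simeq \Z_{\ell}^{2}$ has cohomological dimension two, and $G$ acts trivially on $H^{2}(T,\Z_{\ell}(2))=\bigwedge^{2}\widetilde{W}$.
By \eqref{HS}, corestriction is therefore an isomorphism
\begin{equation}\label{top}
H^{3}(\widetilde{\Pi}_{n},\Q_{\ell}/\Z_{\ell}(2)) \stackrel{\sim}{\longrightarrow} H^{3}(\widetilde{\Pi},\Q_{\ell}/\Z_{\ell}(2)),
\end{equation}
both sides being $\bigwedge^{2}\widetilde{W} \otimes \Q_{\ell}/\Z_{\ell}$.

On $\widetilde{\Pi}$ the class $a$ lifts to the class $\tilde{a}$ of the cocycle $(t,g) \mapsto t(\tilde{a})$, so $\partial a=0$ there.
On $\widetilde{\Pi}_{n}$ the cocycle $b$ lifts to the cochain $\varphi(t,g)=t(\tilde{b})$.
Let $\chi_{n} \in H^{1}(k_{n},\Z_{\ell})$ be given by $\chi_{n}(\sigma^{n})=1$.
For $g \in \mathrm{Gal}(\ol{k}/k_{n})$ we have $g^{-1}\tilde{b}=\tilde{b}-n\chi_{n}(g)\tilde{a}$, and so
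\[
d\varphi\big((t,g),(t^{\prime},g^{\prime})\big)
= g\big(t^{\prime}(\tilde{b})\big) - g\big(t^{\prime}(g^{-1}\tilde{b})\big)
= n\,\chi_{n}(g)\, g\big(t^{\prime}(\tilde{a})\big).
\]
This says that $\partial b=\chi_{n} \cup \tilde{a}$ on $\widetilde{\Pi}_{n}$.
Thus $b \cup \partial b=\chi_{n} \cup a \cup b$.
On the left side of \eqref{top} this is the element $\pm(\tilde{a} \wedge \tilde{b}) \otimes \frac{1}{n}$, which has order $n$.
Its corestriction is the pull-back of $\eta$, which therefore has order $n$ too.
\end{proof}

\subsection{Godeaux-Serre varieties with prescribed fundamental class}

We return to an arbitrary $W$.

\begin{cnst}\label{variety}
\upshape
Let $d \geq 4$.
Let $Z$ be a smooth projective $k$-scheme, either empty or of pure dimension $d$, with a $V$-torsor $Z^{\prime} \to Z$.
The pull-back of a high power of an ample line bundle embeds $Z^{\prime}$ equivariantly into the space of lines of a representation $R_{0}$ of $V$.
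Let $R$ be the direct sum of $R_{0}$ and $d+2$ copies of the regular representation, and let $\PP$ be the space of lines of $R$.
The open subset $\PP^{\circ}$ on which $V$ acts freely contains $Z^{\prime}$, and its complement has codimension at least $d+2$.

Put $P=\PP/V$ and $P^{\circ}=\PP^{\circ}/V$, so that $Z \subset P^{\circ}$.
Let $Q$ and $Q^{\circ}$ be the blow-ups of $P$ and $P^{\circ}$ along $Z$, with exceptional divisor $\mathcal{E}$.
Embed $Q$ into a projective space by a very ample divisor of the form $2H-\mathcal{E}$, and put $h=\dim(P)-d$.

By Theorem \ref{bertini}, we can choose successively hypersurface sections $D_{1},\dots,D_{h}$ of $Q$ of \emph{odd} degrees, such that each $Q^{\circ} \cap D_{1} \cap \cdots \cap D_{i}$ is smooth of codimension $i$, and $D_{i}$ contains no component of $(Q \setminus Q^{\circ}) \cap D_{1} \cap \cdots \cap D_{i-1}$.
Set
\[
X^{+} := D_{1} \cap \cdots \cap D_{h-1}, \qquad X := X^{+} \cap D_{h}.
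\]
Since $\dim(Q \setminus Q^{\circ}) \leq h-2$, both lie in $Q^{\circ}$.
They are smooth and projective of dimensions $d+1$ and $d$, and they inherit a $V$-torsor from $P^{\circ}$.
\end{cnst}

\begin{prop}\label{GS}
(a) The map $H^{i}(\ol{Q^{\circ}},\Lambda) \to H^{i}(\ol{X},\Lambda)$ is bijective for $i<d$ and $\Lambda=\Z/\ell^{\nu}$ or $\Z_{\ell}$.
In particular $X$ is geometrically connected.

(b) There is a decomposition of $G$-modules
\[
H^{3}(\ol{X},\Z_{\ell}(2)) = H^{3}(\ol{V},\Z_{\ell}(2)) \oplus H^{\prime}.
\]
If $Z$ is empty, then $H^{\prime}=0$.
If $\ell=2$, every element of $H^{\prime}$ has square zero modulo $2$.

(c) If $\ell=2$, then $\int_{\ol{X}}\theta=\int_{\ol{Z}}\theta$ for all $\theta \in H^{2d}(\ol{V},\Z/2)$.
\end{prop}

\begin{proof}
We work over $\ol{k}$ and omit the bars.

(a) It is enough to treat finite coefficients.
Let $\widetilde{\PP}$ be the blow-up of $\PP$ along $Z^{\prime}$, which is finite over $Q$.
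Let $Y \subset \widetilde{\PP}^{\circ} \subset \widetilde{\PP}$ be the inverse images of $X$ and $Q^{\circ}$.
The scheme $\widetilde{\PP} \setminus Y$ is smooth of dimension $d+h$, and is a union of $h$ affine open subsets.
By Artin vanishing and duality, its cohomology with compact support vanishes in degrees $\leq d$.
By purity, $\widetilde{\PP}$ and $\widetilde{\PP}^{\circ}$ have the same cohomology in degrees $\leq 2d+2$.
So the fibre of $R\Gamma(\widetilde{\PP}^{\circ},\Lambda) \to R\Gamma(Y,\Lambda)$ lies in degrees $>d$.
This remains true after applying $R\Gamma(V,-)$, which gives (a).

(b) The bundle $\mathcal{O}(1)$ descends to $P^{\circ}$, and the powers of its first Chern class form a basis of the cohomology of $\PP^{\circ}$ in degrees $\leq 2d+2$.
Hence
\[
H^{3}(P^{\circ},\Z_{\ell}(2)) = H^{3}(V,\Z_{\ell}(2)) \oplus H^{1}(V,\Z_{\ell}(1)),
\]
and the second summand is zero.
Let $j : \mathcal{E} \to Q^{\circ}$ be the inclusion.
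By the blow-up formula and (a), the decomposition holds with $H^{\prime}$ the restriction of $j_{\ast}H^{1}(\mathcal{E},\Z_{\ell}(1))$.
If $\ell=2$, a class $\varepsilon$ in $H^{1}(\mathcal{E},\Z_{2})$ satisfies $\varepsilon^{2}=\Sq^{1}\varepsilon=0$ modulo $2$.
So $(j_{\ast}\varepsilon)^{2}=j_{\ast}(\varepsilon^{2} \cup [\mathcal{E}])$ vanishes modulo $2$.

(c) Each $D_{i}$ has the same class as $\mathcal{E}$ modulo $2$.
Both $X^{+}$ and $\mathcal{E}$ are projective subschemes of the smooth variety $Q^{\circ}$.
Therefore
\[
\int_{X}\theta = \int_{X^{+}}\theta \cup [\mathcal{E}] = \int_{\mathcal{E}}\theta \cup [X^{+}] = \int_{\mathcal{E}}\theta \cup [\mathcal{E}]^{h-1} = \int_{Z}\theta.
\]
The last equality holds because $\mathcal{E} \to Z$ is a $\PP^{h-1}$-bundle and $\theta|_{\mathcal{E}}$ comes from $Z$.
\end{proof}

\subsection{Towers of elliptic fibrations}\label{towers}

In this subsection $p$ is odd and $\ell=2$.
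Let $E$ be the elliptic curve $y^{2}=x^{3}-x$, and fix a basis of $E[2] \subset E(k)$.
For a smooth projective variety $B$ and an \'{e}tale double covering $B^{\prime} \to B$ with class $t \in H^{1}(B,\Z/2)$, consider the elliptic scheme
\[
E_{t} := (B^{\prime} \times E)/\{\pm 1\} \longrightarrow B.
\]
Multiplication by $2$ on $E_{t}$ is a torsor under $E[2]=(\Z/2)^{2}$.
It defines two classes $e,f \in H^{1}(E_{t},\Z/2)$.
Let $\Z_{2}^{t}$ denote the sheaf $\Z_{2}$ twisted by the sign character $t$.

\begin{lem}\label{elliptic}
Over $\ol{k}$, the classes $e,f$ lift to classes $\tilde{e},\tilde{f} \in H^{1}(\ol{E_{t}},\Z_{2}^{t})$, whose pull-backs to $\ol{B^{\prime}} \times \ol{E}$ come from a fixed basis of $H^{1}(\ol{E},\Z_{2})$.
The ring $H^{\ast}(\ol{E_{t}},\Z/2)$ is free over $H^{\ast}(\ol{B},\Z/2)$ with basis $1,e,f,ef$, and
\[
e^{2}=te, \qquad f^{2}=tf, \qquad \int_{\ol{E_{t}}}\theta ef=\int_{\ol{B}}\theta.
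\]
\end{lem}

\begin{proof}
Lift the basis of $E[2]$ to a basis of the Tate module.
The torsors given by multiplication by $2^{\nu}$ then define $\tilde{e}$ and $\tilde{f}$.
The connecting map of the sequence $0 \to \Z/2 \to \Z_{2}^{t}/4 \to \Z/2 \to 0$ is $u \mapsto \Sq^{1}u+tu$.
It kills $e$ and $f$, which gives the two relations.
The other assertions follow from the Leray-Hirsch theorem.
\end{proof}

\begin{cnst}\label{B4B5}
\upshape
For $B=\mathrm{Spec}\,k$ and $t=0$ we get classes $e_{0},f_{0}$ on $E$.
For $B=E$ and $t=e_{0}$ we get a surface $S$ with classes $e,f$.
Put
\[
t_{1}=e+f_{0}, \qquad t_{2}=f, \qquad t_{3}=t_{1}+t_{2}
\]
in $H^{1}(S,\Z/2)$, and define varieties of dimensions four and five by
\[
B_{4}=E_{t_{1}} \times_{S} E_{t_{2}}, \qquad B_{5}=E_{t_{1}} \times_{S} E_{t_{2}} \times_{S} E_{t_{3}}.
\]
Let $e_{i},f_{i}$ be the classes coming from $E_{t_{i}}$.
By Lemma \ref{elliptic}, all classes modulo $2$ on $\ol{B_{4}}$ and $\ol{B_{5}}$ are polynomials in classes defined over $k$.
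\end{cnst}

Let $\omega=e_{0}f_{0}ef$ be the class of a point on $\ol{S}$.
On $\ol{S}$ we have $e_{0}^{2}=f_{0}^{2}=0$, $t_{1}^{2}=e_{0}e$ and $t_{2}^{2}=e_{0}f$.
Hence $t_{1}^{3}=e_{0}f_{0}e$, $t_{2}^{3}=0$ and $t_{1}^{2}t_{2}^{2}=0$, so that
\begin{equation}\label{numbers}
t_{1}t_{2}t_{3}^{2} = t_{1}^{2}t_{2}t_{3} = t_{1}^{3}t_{2} = \omega.
\end{equation}
Note also that $\omega e_{i}^{2}=\omega f_{i}^{2}=0$, since $\omega t_{i}=0$.

\begin{lem}\label{fourfold_numbers}
The classes $a=f_{1}+e_{2}$, $b=e_{1}$ and $c=f_{2}$ on $B_{4}$ satisfy
\[
\int_{\ol{B_{4}}}\big(\Sq^{1}(ab)\big)^{2}\, ac = 1, \qquad \int_{\ol{B_{4}}}\big(\Sq^{1}(ac)\big)^{2}\, ac = 0.
\]
\end{lem}

\begin{proof}
We have $ab=e_{1}f_{1}+e_{1}e_{2}$ and $ac=f_{1}f_{2}+e_{2}f_{2}$.
Since $\Sq^{1}(e_{i}f_{i})=2t_{i}e_{i}f_{i}=0$, we get $\Sq^{1}(ab)=t_{3}e_{1}e_{2}$ and $\Sq^{1}(ac)=t_{3}f_{1}f_{2}$.
By \eqref{numbers}, the squares of these classes are $\omega e_{1}e_{2}$ and $\omega f_{1}f_{2}$.
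Multiplying by $ac$ gives $\omega e_{1}f_{1}e_{2}f_{2}$ and $0$.
\end{proof}

\section{Failure of descent for algebraic equivalence}

We now prove the theorems of the introduction.

\subsection{Fourfolds}

\begin{thm}\label{main_fourfold}
Assume that $p$ is odd, and let $r \geq 1$.
There exist a smooth projective fourfold $X$ over $k$ and a subgroup $(\Z/2)^{r} \subset \CH^{2}(X)$ which injects into $A^{2}(X)$ and maps to zero in $\CH^{2}(X_{k_{2}})$.
\end{thm}

\begin{proof}
(I) We first define the variety and the cycles.
Let $W$ be the $\Z/2$-vector space with basis $a_{j},b_{j},c_{j}$ for $1 \leq j \leq r$, with
\[
\sigma a_{j}=a_{j}, \qquad \sigma b_{j}=b_{j}+a_{j}, \qquad \sigma c_{j}=c_{j}.
\]
Then $H^{\ast}(\ol{V},\Z/2)$ is the polynomial ring on this basis, and $V_{k_{2}}=\mu_{2}^{3r}$.

Let $Z_{j}$ be a copy of $B_{4} \times_{k} k_{2}$, regarded as a $k$-scheme.
Give it the $V$-torsor under which $a_{j},b_{j},c_{j}$ become the classes $a,b,c$ of Lemma \ref{fourfold_numbers}, and the other basis vectors become zero.
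Let $Z$ be the disjoint union of the $Z_{j}$, and let $X$ be given by Construction \ref{variety} with $d=4$.

Apply Construction \ref{cycle}, with $n=2$, to the torsor on $X$ attached to the submodule spanned by $a_{j}$ and $b_{j}$.
We obtain $2$-torsion classes $z_{j} \in \CH^{2}(X)$ which vanish over $k_{2}$.
By Proposition \ref{AJ_of_z}, $\AJ(z_{j})$ is represented by $\alpha_{j}:=\partial(a_{j}b_{j})$, whose reduction modulo $2$ is $\Sq^{1}(a_{j}b_{j})$.

\

(II) Define homomorphisms
\[
\lambda_{j} : H^{3}(\ol{X},\Z_{2}(2)) \longrightarrow \Z/2, \qquad \lambda_{j}(\alpha)=\int_{\ol{X}}\alpha^{2}\, b_{j}c_{j}.
\]
By Corollary \ref{square_zero} they vanish on $\widetilde{N}(X)$.
We claim that they vanish on the image of $\sigma-1$, and that $\lambda_{j}(\alpha_{i})=\delta_{ij}$.

The class $b_{j}c_{j}$ is zero on $\ol{Z_{i}}$ for $i \neq j$.
The scheme $\ol{Z_{j}}$ consists of two copies of $\ol{B_{4}}$, which $\sigma$ exchanges.
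Let $\phi_{j}$ be the pull-back from $\ol{V}$ to the copy given by the inclusion $k_{2} \subset \ol{k}$.
Let $\theta \in H^{6}(\ol{V},\Z/2)$ be $\sigma$-invariant.
Since $(1+\sigma)(b_{j}c_{j})=a_{j}c_{j}$, Proposition \ref{GS}(c) gives
\begin{equation}\label{transfer}
\int_{\ol{X}}\theta\, b_{j}c_{j} = \int_{\ol{Z_{j}}}\theta\, b_{j}c_{j} = \int_{\ol{B_{4}}}\phi_{j}(\theta)\, ac.
\end{equation}
The class $\Sq^{1}(a_{i}b_{i})$ is invariant, because $\Sq^{1}(a_{i}^{2})=0$.
So \eqref{transfer} and the first equation of Lemma \ref{fourfold_numbers} show that $\lambda_{j}(\alpha_{i})=\delta_{ij}$.

By Proposition \ref{GS}(b), $\lambda_{j}$ vanishes on the $G$-submodule $H^{\prime}$.
It remains to treat $(\sigma-1)\alpha$ for $\alpha \in H^{3}(\ol{V},\Z_{2}(2))$.
This group is killed by $2$, so $\alpha=\partial q$ for a quadratic polynomial $q$.
The reduction of $(\sigma-1)\alpha$ is $\Sq^{1}((\sigma-1)q)$, which is invariant since $\sigma^{2}=1$ on $W$.
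Checking on monomials, we see that $\phi_{j}((\sigma-1)q)$ lies in the span of $a^{2}$ and $ac$.
Hence $\phi_{j}(\Sq^{1}((\sigma-1)q))$ is a multiple of $\Sq^{1}(ac)$.
Now \eqref{transfer} and the second equation of Lemma \ref{fourfold_numbers} give $\lambda_{j}((\sigma-1)\alpha)=0$.
This proves the claim.

\

(III) By the claim, $\lambda_{j} \circ \AJ$ is well-defined and sends $z_{i}$ to $\delta_{ij}$.
By Lemma \ref{alg_trivial}, it vanishes on algebraically trivial classes.
Thus the $z_{j}$ are linearly independent over $\Z/2$ in $A^{2}(X)$.
\end{proof}

\begin{cor}\label{all_codim}
Assume that $p$ is odd.
If $2 \leq i \leq d-2$, then $\Delta^{i}(Y) \neq 0$ for some smooth projective variety $Y$ of dimension $d$ over $k$.
If $d$ is large and $3 \leq i \leq d-3$, then $Y$ can be chosen rational over $k$.
\end{cor}

\begin{proof}
Let $X$ be as in Theorem \ref{main_fourfold}.
For the first assertion take $Y=X \times \PP^{d-4}$.
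For the second, embed $X$ into $\PP^{d}$ and let $Y$ be the blow-up of $\PP^{d}$ along $X$.
The projective bundle formula and the blow-up formula are given by correspondences over $k$.
In the stated ranges they exhibit $\Delta^{2}(X)$ as a direct summand of $\Delta^{i}(Y)$.
\end{proof}

\subsection{Torsion of arbitrary order}

Steenrod operations do not see classes divisible by $\ell$, so here we replace them by $K$-theory.
Fix $\nu \geq 4$.
For a smooth quasi-projective scheme $Y$ over $\ol{k}$, let $\K_{\ast}(Y)$ be its algebraic $K$-theory modulo $\ell^{\nu}$, with the Bott element inverted.
This theory inherits homotopy invariance, localization and the projective bundle formula from algebraic $K$-theory.

\begin{thm}[{Thomason \cite[Theorem 4.1]{Th}}]\label{thomason}
The theory $\K$ satisfies \'{e}tale descent.
There is a convergent spectral sequence, natural in $Y$,
\[
E_{2}^{s,t} \Longrightarrow \K_{t-s}(Y), \qquad
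E_{2}^{s,t}=\begin{cases} H^{s}(Y,\Z/\ell^{\nu}) & (t \text{ even}),\\ 0 & (t \text{ odd}). \end{cases}
\]
\end{thm}

The differential $d_{m}$ raises $s$ by $m$, and vanishes for even $m$.
As in \cite{AH}, the class of an integral subscheme $Z$ of codimension two is a permanent cycle.
Indeed, the spectral sequence with supports in $Z$ begins with $H^{4}_{Z}(Y,\Z/\ell^{\nu})=\Z/\ell^{\nu}$.
The edge map sends $[\mathcal{O}_{Z}]$ to a generator, as one sees by d\'{e}vissage on the strict henselization at a smooth point of $Z$.

Let $n$ be a power of $\ell$ dividing $\ell^{\nu}$.
Put
\[
L_{m}=(\mathbb{A}^{m}_{\ol{k}} \setminus \{0\})/\mu_{n}, \qquad M=3+n\nu.
\]
Thus $L_{m}$ is the complement of the zero section of $\mathcal{O}(-n)$ over $\PP^{m-1}$, and it has no cohomology above degree $2m-1$.

\begin{lem}\label{lens}
The image of the restriction map $\K_{0}(Y \times L_{M}) \to \K_{0}(Y \times L_{3})$ is contained in the image of $\K_{0}(Y) \otimes K_{0}(\PP^{2})$.
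\end{lem}

\begin{proof}
Put $u=[\mathcal{O}(1)]-1$ and $v=1-(1+u)^{n}$.
Localization gives exact sequences, compatible with restriction in $m$:
\[
\K_{0}(Y)[u]/u^{m} \to \K_{0}(Y \times L_{m}) \to \K_{-1}(Y)[u]/u^{m} \stackrel{v}{\to} \K_{-1}(Y)[u]/u^{m}.
\]
Since $v+u^{n}$ is divisible by $\ell$, the element $u^{n\nu}$ is a multiple of $v$ in $(\Z/\ell^{\nu})[u]$.
So for $m=M$ the kernel of $v$ is killed by $u^{n\nu}$, and hence consists of multiples of $u^{3}$.
These restrict to zero for $m=3$.
\end{proof}

\begin{prop}\label{no_curves}
Let $W$ be as in Construction \ref{cycle}, and let $X$ be given by Construction \ref{variety} with $Z$ empty and $d=4M$.
Then $\widetilde{N}(X)=0$.
\end{prop}

\begin{proof}
We work over $\ol{k}$, where $V=\mu_{n} \times \mu_{n}$, and omit the bars.
Put $U_{m}=L_{m} \times L_{m}$.
The representation $R$ contains $M$ copies of each of the characters $a$ and $b$, and a trivial character.
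In these coordinates, the equivariant map $(v_{1},v_{2}) \mapsto [v_{1}:v_{2}:1:0]$ induces a morphism $U_{M} \to P^{\circ}$.
So we have a diagram of schemes with $V$-torsors
\[
U_{3} \subset U_{M} \longrightarrow P^{\circ} \supset X.
\]
By Proposition \ref{GS}, $H^{3}(X,\Z_{\ell})=H^{3}(P^{\circ},\Z_{\ell})=H^{3}(V,\Z_{\ell})$.
This group is killed by $\ell^{\nu}$, so it injects into $H^{3}(V,\Z/\ell^{\nu})=H^{3}(U_{3},\Z/\ell^{\nu})$.

Let $\Gamma$ be a cycle of codimension two on the product of a smooth projective connected curve with $X$.
Let $C$ be this curve with one point removed, which does not change $H^{1}$.
By Proposition \ref{GS}(a), the class of $\Gamma$ on $C \times X$ is the restriction of a class
\[
y \in H^{4}(C \times P^{\circ},\Z/\ell^{\nu}).
\]
Let $y_{m}$ be its pull-back to $C \times U_{m}$.
We will show that $y_{3}$ comes from $U_{3}$.
Then its K\"{u}nneth component of type $(1,3)$ is zero.
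By the injectivity above, so is that of the $\ell$-adic class of $\Gamma$, which proves the proposition.

Compare the spectral sequences of $C \times P^{\circ}$ and $C \times X$.
The map between them is bijective on $E_{2}^{s,t}$ for $s<d$.
By induction on $m$, it is injective on $E_{m}^{s,t}$ for $s<d$ and bijective for $s \leq d-m$.
The class of $\Gamma$ is a permanent cycle, so $d_{m}y=0$ whenever $4+m<d$.
Since $C \times U_{M}$ has no cohomology in degrees $\geq 4M=d$, the class $y_{M}$ is a permanent cycle.
It therefore represents an element of $\K_{0}(C \times U_{M})$ of filtration at least four.
Let $\kappa$ be the restriction of this element to $C \times U_{3}$.

By Lemma \ref{lens}, applied to each factor of $U_{M}$ in turn, $\kappa$ comes from $\K_{0}(C) \otimes K_{0}(\PP^{2} \times \PP^{2})$.
As $C$ is an affine curve, $\K_{0}(C)$ is generated by $1$.
Hence $\kappa$ comes from $U_{3}$.
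If $\rho$ is the retraction of $C \times U_{3}$ onto the fibre over a point of $C$, we get $\kappa=\rho^{\ast}\kappa$.
So $y_{3}-\rho^{\ast}y_{3}$ is zero on the page $E_{\infty}$.
The only differential which can hit it is $d_{3}$, from
\[
H^{1}(C \times U_{3},\Z/\ell^{\nu}) = H^{1}(C,\Z/\ell^{\nu}) \oplus H^{1}(U_{3},\Z/\ell^{\nu}).
\]
By naturality, $d_{3}$ kills the first summand and sends the second to classes coming from $U_{3}$.
Thus $y_{3}$ comes from $U_{3}$.
\end{proof}

\begin{thm}\label{main_groups}
Let $A$ be a finite abelian group of order prime to $p$.
There exist a smooth projective variety $X$ over $k$ and a subgroup $A \subset \CH^{2}(X)$ which injects into $A^{2}(X)$ and maps to zero in $\CH^{2}(\ol{X})$.
\end{thm}

\begin{proof}
Suppose first that $A=\Z/n$, with $n>1$ a power of $\ell$.
Take $X$ as in Proposition \ref{no_curves} and $z$ as in Construction \ref{cycle}.
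By Propositions \ref{AJ_of_z} and \ref{GS}(b), $\AJ(z)$ has order $n$.
By Lemma \ref{alg_trivial} and Proposition \ref{no_curves}, $\AJ$ vanishes on algebraically trivial classes.
So $z$ has order $n$ in $A^{2}(X)$.

In general, write $A$ as a sum of such groups, take pairs $(X_{j},z_{j})$ as above, and let $X=\prod X_{j}$, with projections $p_{j}$.
Each $X_{j}$ has a zero-cycle $o_{j}$ of degree one, by the Lang-Weil estimates.
The correspondence
\[
z \longmapsto p_{j\ast}\Big(z \cdot \prod_{i \neq j}p_{i}^{\ast}o_{i}\Big)
\]
sends $p_{j}^{\ast}z_{j}$ to $z_{j}$, and $p_{i}^{\ast}z_{i}$ to zero for $i \neq j$.
Hence the classes $p_{j}^{\ast}z_{j}$ generate the required subgroup.
\end{proof}

\subsection{Invariant cycles which do not descend}

We use Bloch's map, defined on $\ell$-primary torsion for a smooth projective variety $X$:
\[
\CH^{i}(\ol{X})\{\ell\} \longrightarrow H^{2i-1}(\ol{X},\Q_{\ell}/\Z_{\ell}(i)).
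\]
It is Galois equivariant and compatible with correspondences, and for $i=1$ it is the Kummer isomorphism up to sign (\cite{Bl}).
For $i=2$ it is injective, by the theorem of Merkurjev and Suslin (\cite{MS}, \cite{CSS}).

\begin{thm}\label{main_invariant}
Assume that $p$ is odd.
There exist a smooth projective fourfold $X$ over $k$ and an algebraically trivial class $\xi \in \CH^{2}(\ol{X})\{2\}$ which is fixed by $G$ and is not in the image of $\CH^{2}(X)$.
\end{thm}

\begin{proof}
(I) We keep the notation of Construction \ref{B4B5}.
Let $\mathcal{L}$ be the $2$-torsion line bundle on $B_{5}$ attached to $e_{1}$.
Its class in $H^{2}(\ol{B_{5}},\Z/2)$ is $e_{1}^{2}=t_{1}e_{1}$.
Embed $B_{5}$ by a very ample bundle of the form $\mathcal{L} \otimes \mathcal{H}^{\otimes 2}$, and let $X$ be a smooth hypersurface section of odd degree (Theorem \ref{bertini}).
Then $[X]=t_{1}e_{1}$ in $H^{2}(\ol{B_{5}},\Z/2)$.
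By the Lefschetz theorem, $\ol{X}$ and $\ol{B_{5}}$ have the same $H^{3}$, with coefficients in $\Z_{2}$ or in $\Z/2$.

Put $H=H^{3}(\ol{X},\Z_{2}(2))$.
Since $t_{1}+t_{2}+t_{3}=0$, the product
\[
\alpha := (\tilde{e}_{1}\tilde{f}_{2}-\tilde{f}_{1}\tilde{e}_{2})\,\tilde{e}_{3}
\]
has constant coefficients, and we regard it as an element of $H$.
Consider the homomorphism
\[
\lambda : H \longrightarrow \Z/2, \qquad \lambda(\gamma)=\int_{\ol{X}}\gamma^{2}f_{2}f_{3}=\int_{\ol{B_{5}}}\gamma^{2}\, t_{1}e_{1}f_{2}f_{3}.
\]
Modulo $2$ we have $\alpha^{2}=t_{1}t_{2}t_{3}\alpha$.
By \eqref{numbers}, the integrand for $\gamma=\alpha$ is $\omega e_{1}f_{1}e_{2}f_{2}e_{3}f_{3}$, so $\lambda(\alpha)=1$.

The map $\lambda$ vanishes on $(\sigma-1)H$, because $G$ acts trivially on $H^{3}(\ol{X},\Z/2)$.
It also vanishes on every torsion class $\gamma$.
Indeed, $\gamma$ restricts to zero on a geometric fibre of $B_{5} \to S$.
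So its reduction is a sum of terms $\theta\mu$, where $\mu$ is a square-free monomial of degree $j \leq 2$ in the $e_{i},f_{i}$ with $i \geq 1$, and $\theta \in H^{3-j}(\ol{S},\Z/2)$.
By Lemma \ref{elliptic}, $(\theta\mu)^{2}t_{1}$ is a multiple of a class of degree $7-j \geq 5$ on $\ol{S}$, and is therefore zero.

\

(II) We show that $\lambda(\AJ(z))=0$ for every $z \in \CH^{2}(X)$ for which $\AJ(z)$ is defined.
Represent $\AJ(z)$ by $\gamma \in H$, and lift the reduction of $\gamma$ to a class $u \in H^{3}(X,\Z/2)$.
The class of $z$ modulo $2$ is then $\chi \cup u$.
Since $H^{2}(k,\Z/2)=0$, the Cartan formula and Lemma \ref{steenrod} give
\[
\chi \cup u^{2} = \Sq^{3}(\chi \cup u) = \varpi \cup \chi \cup \Sq^{2}u = 0.
\]
Hence $\chi \cup u^{2}f_{2}f_{3}=0$.
By \eqref{HS}, this element of $H^{9}(X,\Z/2)=\Z/2$ equals $\lambda(\gamma)$.

\

(III) Next we construct $\xi$.
Let $S^{\prime} \to S$ be the $(\Z/2)^{2}$-torsor given by $t_{1}$ and $t_{2}$, and let $\pi : S^{\prime} \times E^{3} \to B_{5}$ be the induced covering of degree $4$.
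Let $\mathcal{P}$ be the divisor on $E \times E$ given by the diagonal minus the two axes.
Its class generates the $\Z_{2}$-module of alternating tensors in $H^{1}(\ol{E},\Z_{2})^{\otimes 2}$.
Write $p_{12}$ and $p_{3}$ for the projections to the indicated factors of $E^{3}$.
By Lemma \ref{elliptic},
\[
\pi^{\ast}\alpha = p_{12}^{\ast}[\mathcal{P}] \cup p_{3}^{\ast}\varepsilon
\]
for some $\varepsilon \in H^{1}(\ol{E},\Z_{2}(1))$.
Let $\Gamma \in \CH^{2}(E \times X)$ be the restriction of $(p_{3},\pi)_{\ast}p_{12}^{\ast}\mathcal{P}$.
It is defined over $k$, and $\Gamma_{\ast}\varepsilon=4\alpha$.

By the Weil conjectures (\cite{De}), $\sigma^{m}-1$ is invertible on $H^{1}(\ol{E},\Q_{2}(1))$ and on $H \otimes \Q$ for every $m \geq 1$.
Choose $\rho \in H^{1}(\ol{E},\Q_{2}(1))$ with $(\sigma-1)\rho=\varepsilon/4$, so that
\begin{equation}\label{rho}
(\sigma-1)\Gamma_{\ast}\rho=\alpha \quad \text{in } H \otimes \Q.
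\end{equation}
Let $D$ be the image of $\rho$ in $H^{1}(\ol{E},\Q_{2}/\Z_{2}(1))=\mathrm{Pic}^{0}(\ol{E})\{2\}$, and put $\xi=\Gamma_{\ast}D$.
This class is algebraically trivial.
Up to sign, Bloch's map sends it to the image of $\Gamma_{\ast}\rho$ in $H^{3}(\ol{X},\Q_{2}/\Z_{2}(2))$, which is invariant by \eqref{rho}.
As Bloch's map is injective, $\xi$ is fixed by $G$.

\

(IV) Suppose that $\xi$ comes from $z \in \CH^{2}(X)$, and represent $\AJ(z)$ by $\gamma \in H$.
Choose $m$ such that $D$ is defined over $k_{m}$ and $z=\Gamma_{\ast}D$ in $\CH^{2}(X_{k_{m}})$.
For divisors, the Abel-Jacobi map agrees up to sign with the Kummer map (\cite[Lemma 3.26]{Ja}).
So over $k_{m}$ the invariant $\AJ(D)$ is represented by $\pm(\sigma^{m}-1)\rho$.
Computing the invariant of $z$ over $k_{m}$ in two ways, and using \eqref{rho}, we find $\gamma^{\prime} \in H$ such that
\[
\Sigma_{m}\gamma = \pm(\sigma^{m}-1)\Gamma_{\ast}\rho+(\sigma^{m}-1)\gamma^{\prime} = \Sigma_{m}\big(\pm\alpha+(\sigma-1)\gamma^{\prime}\big)
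\]
in $H \otimes \Q$.
The operator $\Sigma_{m}$ is injective on $H \otimes \Q$, since it divides $\sigma^{m}-1$.
Hence $\gamma$ differs from $\pm\alpha+(\sigma-1)\gamma^{\prime}$ by a torsion class.
By (I) we get $\lambda(\gamma)=1$, which contradicts (II).
\end{proof}

\begin{thebibliography}{ACV}

\bibitem[ACV]{ACV} J. Achter, S. Casalaina-Martin and C. Vial, Parameter spaces for algebraic equivalence, Int. Math. Res. Not. (2019), 1863--1893.

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, Analytic cycles on complex manifolds, Topology 1 (1962), 25--45.

\bibitem[Be]{Be} O. Benoist, Steenrod operations and algebraic classes, arXiv:2209.03685.

\bibitem[BO]{BO} O. Benoist and J. C. Ottem, Two coniveau filtrations, Duke Math. J. 170 (2021), 2719--2753.

\bibitem[Bl]{Bl} S. Bloch, Torsion algebraic cycles and a theorem of Roitman, Compositio Math. 39 (1979), 107--127.

\bibitem[CK]{CK} J.-L. Colliot-Th\'{e}l\`{e}ne and B. Kahn, Cycles de codimension 2 et $H^{3}$ non ramifi\'{e} pour les vari\'{e}t\'{e}s sur les corps finis, J. K-Theory 11 (2013), 1--53.

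\bibitem[CSS]{CSS} J.-L. Colliot-Th\'{e}l\`{e}ne, J.-J. Sansuc and C. Soul\'{e}, Torsion dans le groupe de Chow de codimension deux, Duke Math. J. 50 (1983), 763--801.

\bibitem[De]{De} P. Deligne, La conjecture de Weil I, Publ. Math. IH\'{E}S 43 (1974), 273--307.

\bibitem[Fu]{Fu} W. Fulton, Intersection theory, second edition, Springer, 1998.

\bibitem[Ja]{Ja} U. Jannsen, Continuous \'{e}tale cohomology, Math. Ann. 280 (1988), 207--245.

\bibitem[KT]{KT} J. Koll\'{a}r and Z. Tian, Stable maps of curves and algebraic equivalence of 1-cycles, arXiv:2302.07069.

\bibitem[KV]{KV} J. Koll\'{a}r and C. Voisin, Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension, Ann. of Math. 200 (2024), 771--797.

\bibitem[Kw]{Kw} M. Y. Kwok, On Galois descent of Chow groups over finite fields, arXiv:2612.02119.

\bibitem[Le]{Le} G. Lewis, The integral cohomology rings of groups of order $p^{3}$, Trans. Amer. Math. Soc. 132 (1968), 501--529.

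\bibitem[MS]{MS} A. S. Merkurjev and A. A. Suslin, $K$-cohomology of Severi-Brauer varieties and the norm residue homomorphism, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1011--1046.

\bibitem[Pi]{Pi} A. Pirutka, Sur le groupe de Chow de codimension deux des vari\'{e}t\'{e}s sur les corps finis, Algebra Number Theory 5 (2011), 803--817.

\bibitem[Po]{Po} B. Poonen, Bertini theorems over finite fields, Ann. of Math. 160 (2004), 1099--1127.

\bibitem[SS1]{SS1} F. Scavia and F. Suzuki, Non-algebraic geometrically trivial cohomology classes over finite fields, arXiv:2206.12732.

\bibitem[SS2]{SS2} F. Scavia and F. Suzuki, Two coniveau filtrations and algebraic equivalence over finite fields, arXiv:2304.08560.

\bibitem[SS3]{SS3} F. Scavia and F. Suzuki, Vanishing of degree 3 unramified cohomology over finite fields, arXiv:2609.36188.

\bibitem[Se]{Se} J.-P. Serre, Sur la topologie des vari\'{e}t\'{e}s alg\'{e}briques en caract\'{e}ristique $p$, Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

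\bibitem[Th]{Th} R. W. Thomason, Algebraic $K$-theory and \'{e}tale cohomology, Ann. Sci. \'{E}cole Norm. Sup. 18 (1985), 437--552.

\end{thebibliography}

\end{document}
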